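\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\P{\mathbb{P}}
\def\Ac{\mathcal{A}}
\def\al{\alpha}
\def\la{\lambda}
\def\pd{\partial}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\begin{document}

\title[Degrees of proper maps]
{On the largest degree of proper maps between balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degree of a rational proper map between balls in terms of the linear span of the image of a line.
As a result, the largest degree of a map $\B^3\to\B^N$ is $6$ for $N=11$, $12$, and that of a map $\B^4\to\B^N$ is $8$ for $N=23$, $24$, $25$.
This gives the first exact values of the largest degree that differ from those conjectured by D'Angelo.
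\end{abstract}
\maketitle

\section{Introduction}
Let $\B^n$ be the unit ball in $\C^n$.
The \emph{degree} of a rational map $\B^n\to\B^N$ is the common degree of the relatively prime forms that define it in homogeneous coordinates.
Forstneri\v c \cite{Fo} proved that, for $2\le n\le N$, the degrees of rational proper holomorphic maps $\B^n\to\B^N$ are bounded.
We write $D_n(N)$ for the largest of them.
The problem of finding $D_n(N)$ is due to D'Angelo, see \cite{DA}.
He conjectured that $D_2(N)=2N-3$ and that, for $n\ge 3$, the number $D_n(N)$ is equal to
$$
\delta_n(N)=\left\lfloor\frac{N-1}{n-1}\right\rfloor .
$$
Grundmeier \cite{Gr} has recently disproved this conjecture.
His examples include a map $\B^3\to\B^{11}$ of degree $6$ and a map $\B^4\to\B^{23}$ of degree $8$.
We show that both maps have the largest possible degree.

\begin{mainthm}
Let $n\ge 3$ and $n\le N\le 2n(n-1)+\binom{n-2}{2}$.
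Then $D_n(N)\le\delta_n(N)+1$.
This bound is attained in the following cases:
$$
D_3(11)=D_3(12)=6,\qquad D_4(23)=D_4(24)=8.
$$
On the other hand, $D_n(N)=\delta_n(N)$ in the whole range if $n\ge 6$, and $D_4(N)=\delta_4(N)$ for $N\le 19$, $N=22$ and $N=25$.
\end{mainthm}

In particular, the conjectured formula for the four-ball is true for $N=22$, false for $N=23$ and $24$, and true again for $N=25$.
The theorem does not locate the first failure of the formula.
For $n=3$ and $n=4$, it leaves four smaller cases undecided: $(n,N)=(3,9)$, $(3,10)$, $(4,20)$, $(4,21)$.

Let us compare this with earlier results.
The conjectured bounds hold and are sharp for monomial maps \cite{DKR,LP}.
For $n=2$, they were proved for $N=3$ by Faran \cite{Fa} and for $N=4$ by Hu, Shi and Yuan \cite{HSY}; in general, $D_2(N)\le\binom N2$ by Meylan \cite{Me}.
Al Helal \cite{AH} classified the maps $\B^3\to\B^6$.
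The closest work is that of Chen, Gao, Yin and Yuan \cite{CGYY}.
They proved that $D_n(N)=\delta_n(N)$ for $n\ge 3$ and $N<n^2+\binom{n-2}{2}$, which means $N\le 8$ for the three-ball and $N\le 16$ for the four-ball.
They also showed that $D_n(N)$ grows faster than linearly in $N$ and is $O(N^{n/(n-1)})$.
For $\B^3\to\B^{11}$ and $\B^4\to\B^{23}$, the general estimates of \cite{DL,CGYY} give only $D_3(11)\le 18$ and $D_4(23)\le 37$.

Our proof is based on the geometry of the images of lines.
A map of degree $d$ takes a general line to a curve spanning a projective space of some dimension $s\le d$.
We always have $s\le\delta_n(N)$, so that the conjecture can only fail if $d>s$.
It is shown in \cite{CGYY} that $d>s$ implies $s\ge n+1$.
We prove that $d>s+1$ implies $s\ge 2n$ and that, for $n=4$, the inequality $d>s$ implies $s\ge 6$.
We use the method of moving lines from \cite{CGYY} and reprove the facts that we borrow.
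We combine it with the block decomposition of a space of binary forms, an argument of Grauert--M\"ulich type, and a rigidity property of the largest block.

\subsubsection*{Organization of the paper}
Section \ref{s:prelim} contains the necessary facts on spaces of forms and on orthogonality.
In Section \ref{s:lines}, we prove that $d\le s+1$ whenever $s<2n$.
Section \ref{s:four} deals with the four-ball.
In Section \ref{s:values}, we pass from $s$ to $N$ and list the resulting values of $D_n(N)$, which proves the Main Theorem.

\section{Spaces of forms and orthogonality}
\label{s:prelim}
For a projective subspace $X\subset\P^n$, let $S_k(X)$ be the space of forms of degree $k$ on $X$; it is zero for $k<0$.
We drop $X$ from the notation if it is clear from the context.
The word \emph{general} refers to a nonempty Zariski open set.

Let $L$ be a line, and let $W\subset S_d(L)$ be a nonzero subspace.
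Set
$$
W_k=\{u\in S_{d-k}(L): uS_k\subset W\}.
$$
The following two lemmas are known, cf.\ \cite{Ia} and \cite[Lemma 2.3]{CGYY}, respectively.

\begin{lem}
\label{l:blocks}
There are integers $j_1\ge\dots\ge j_\tau\ge 0$ and nonzero forms $a_i\in S_{d-j_i}(L)$ such that, for all $k\ge 0$,
$$
W_k=a_1S_{j_1-k}\oplus\dots\oplus a_\tau S_{j_\tau-k}.
$$
\end{lem}

\begin{proof}
We use descending induction on $k$.
Let $t_0$, $t_1$ be coordinates on $L$.
The solutions $u_0,u_1\in W_{k+1}$ of the equation $t_0u_0+t_1u_1=0$ are the pairs $(t_1u,-t_0u)$ with $u\in W_{k+2}$.
Hence $\dim S_1W_{k+1}=2\dim W_{k+1}-\dim W_{k+2}$.
This means that the sum of the spaces $a_iS_{j_i-k}$ with $j_i>k$ is direct.
A basis of a complement to this sum in $W_k$ gives the forms $a_i$ with $j_i=k$.
\end{proof}

We call the summands $a_iS_{j_i}$ the \emph{blocks} of $W=W_0$, and the sequence $(j_1,\dots,j_\tau)$ the \emph{type} of $W$.
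The number of blocks is $\tau=\dim W-\dim W_1$.

\begin{lem}
\label{l:move}
Let $T\subset S_d(X)$ be a subspace, and let $Y=\{\ell=0\}$ be a general hyperplane in $X$.
If $\ell^kb\in T$, then $b|_Y\,S_k(Y)\subset T|_Y$.
In particular, if $X$ is a plane and $T|_Y$ has type $(j_1,\dots,j_\tau)$, then $\dim T\le\sum_i\binom{j_i+2}{2}$.
\end{lem}

\begin{proof}
Near a general $\ell$, the spaces $T\cap\ell^kS_{d-k}$ have constant dimension.
Thus $\ell^kb$ extends to a holomorphic family $(\ell+\varepsilon\la)^kb_\varepsilon\in T$, for any linear form $\la$.
The derivative at $\varepsilon=0$ is an element of $T$ congruent to $k\ell^{k-1}\la b$ modulo $\ell^k$.
The first claim follows by induction on $k$.
To obtain the second claim, filter $T$ by the order of vanishing along $Y$.
By the first claim, the $k$-th quotient embeds into $(T|_Y)_k$.
\end{proof}

From now on, we assume that $n\ge 3$ and fix a rational proper map $\B^n\to\B^N$ of degree $d$.
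Let $F:\C^{n+1}\to\C^{N+1}$ be its lift, given by relatively prime forms of degree $d$.
We equip both spaces with the Hermitian form $\langle z,w\rangle=-z_0\bar w_0+\sum_{i\ge 1}z_i\bar w_i$, and use the same letter for a point and for a vector representing it.
The polynomial $\langle F(z),F(z)\rangle$ vanishes whenever $\langle z,z\rangle=0$.
Therefore,
\begin{equation}
\label{e:A}
\langle F(z),F(w)\rangle=\langle z,w\rangle\,A(z,w),
\end{equation}
where $A$ is a polynomial in $z$ and $\bar w$ such that $A(w,z)=\overline{A(z,w)}$.

The span of the image of $F$ contains a negative vector, hence it defines a ball of dimension at most $N$.
In proving upper bounds, we may therefore assume that the components of $F$ are linearly independent.
Their span $V\subset S_d(\P^n)$ is then the dual space of $\C^{N+1}$.

For a subspace $X\subset\P^n$, let $E_X\subset\C^{N+1}$ be the span of all $F(z)$ with $z\in X$.
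It is dual to $V|_X$, and it is orthogonal to $E_{X^\perp}$ by \eqref{e:A}.
Note that $X^\perp$ is general if $X$ is general.
For a general line $L$, we set
$$
W=V|_L,\qquad s=\dim W-1=\dim E_L-1.
$$
The type of $W$ does not depend on $L$; we call it the \emph{type of $F$}, and write $\tau$ for the number of blocks.
A general line misses the indeterminacy set, so that the forms in $W$ have no common zeros.
In particular, $\tau=1$ if and only if $d=s$.

The next proposition is taken from \cite[Section 2]{CGYY}.

\begin{prop}
\label{p:pos}
Let $x\in\P^n$ be a general point, and let $L=L_1$, $L_2,\dots,L_{n-1}$ be general lines through $x$.
\begin{enumerate}
\item The sum of the spaces $E_{L_i}/\C F(x)$ is direct, and $(n-1)s\le N-1$.
\item If $y\in E_L$ and the form $\langle F(\cdot),y\rangle$ vanishes on $x^\perp$, then $y\in\C F(x)$.
\item The form $A(\cdot,x)$ does not vanish identically on $x^\perp$.
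\end{enumerate}
\end{prop}

\begin{proof}
Write $x=(1,\xi)$, and let $L_i$ be spanned by $x$ and $\beta_i=(0,v_i)$.
The conditions $F(x)\ne 0$, $\dim E_{L_i}=s+1$ and $\pd_{\beta_1}F(x)\notin\C F(x)$ define a nonempty Zariski open set of matrices $(\xi,v_1,\dots,v_{n-1})$.
On this set, the directness in (1) and the properties (2) and (3) are Zariski open conditions.
It suffices to verify them for one matrix, and we may take it unitary since unitary matrices are Zariski dense.

Then $x$ is a null vector, and the lines $L_i$ lie in $x^\perp$ and are pairwise orthogonal.
By \eqref{e:A}, the spaces $E_{L_i}/\C F(x)$ are pairwise orthogonal subspaces of $F(x)^\perp/\C F(x)$.
The latter space is positive definite of dimension $N-1$, which gives (1).
A vector $y$ as in (2) is orthogonal to $E_L$, because $L\subset x^\perp$.
Hence its class in this space is zero.
Finally, set $z=w=x+t\beta_1$ in \eqref{e:A} and compare the coefficients of $|t|^2$.
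We obtain $A(x,x)=\langle\pd_{\beta_1}F(x),\pd_{\beta_1}F(x)\rangle>0$, which gives (3).
\end{proof}

Let $\Ac_X\subset S_{d-1}(X)$ be the span of the forms $A(\cdot,w)|_X$ with $w\in X^\perp$.

\begin{lem}
\label{l:A}
For a general line $L$, we have $\Ac_L\subset W_1$ and $\dim\Ac_L=\dim\Ac_{L^\perp}>0$.
\end{lem}

\begin{proof}
Differentiating \eqref{e:A} in $\bar w$ at $z\in L$, $w\in L^\perp$, we get
$$
\langle F(z),\pd_\gamma F(w)\rangle=\langle z,\gamma\rangle A(z,w)
$$
for every vector $\gamma$.
The left-hand side belongs to $W$, which proves the inclusion.
By Hermitian symmetry, both dimensions are equal to the rank of the kernel $A$ on $L\times L^\perp$.
This rank is positive by Proposition \ref{p:pos}(3).
\end{proof}

\section{Images of lines}
\label{s:lines}
The goal of this section is the following theorem.

\begin{thm}
\label{t:lines}
If $s\le 2n-1$, then $\tau\le 2$ and $d\le s+1$.
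\end{thm}

The assumption $n\ge 3$ is essential here.
The proper map $(z^5,\sqrt5z^3w,\sqrt5zw^2,w^5)$ of the two-ball has $s=3$ and $d=5$.

\subsection{Lines through a point}
Let $L$ be spanned by general vectors $x$ and $\beta$.
We use the coordinates $t_0$, $t_1$ of the point $t_0x+t_1\beta$ on $L$.
Define $B\subset E_L$ as the annihilator of $t_1W_1\subset W$.
Then $\dim B=\tau$ and $F(x)\in B$.
Near a general pair $(x,\beta)$, the spaces $E_L$ and $B$ depend holomorphically on this pair.
Given a vector $\gamma$, we write $\pd'$ and $\pd''$ for the derivatives in the direction $\gamma$ with respect to $x$ and $\beta$, respectively.

\begin{lem}[{\cite[Lemma 2.4]{CGYY}}]
\label{l:der}
If $y$ is a holomorphic section of $B$, then $\pd''y\in E_L$.
\end{lem}

\begin{proof}
Let $v=v_{x,\beta}\in V$ be a holomorphic family of forms vanishing on $L$.
Let $u$ be the restriction to $L$ of the derivative of the form $v$ in the direction $\gamma$.
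Differentiating the identity $v_{x,\beta}(t_0x+t_1\beta)=0$, we get $(\pd'v)|_L=-t_0u$ and $(\pd''v)|_L=-t_1u$.
Hence $u\in W_1$, and $\pd''v$ annihilates $y$.
Since $v$ annihilates $y$ identically, it also annihilates $\pd''y$.
\end{proof}

The proof of the next proposition is modeled on that of the Grauert--M\"ulich theorem, see \cite{OSS}.

\begin{prop}
\label{p:two}
If $\tau=2$, then $d=s+1$.
\end{prop}

\begin{proof}
We have $W=aS_i\oplus bS_j$, where $i+j=s-1$ and the forms $a$, $b$ are relatively prime.
Suppose that $d\ge s+2$.
Then $\deg b=d-j>i+2$, and the sum $aS_{i+2}+bS_{j+2}$ is still direct.

Let $K\subset V$ be the annihilator of $B$; it consists of all $v$ with $v|_L\in t_1W_1$.
For a holomorphic section $v$ of $K$, there is a holomorphic family $\tilde v\in V$ such that $t_0v+t_1\tilde v$ vanishes at $t_0x+t_1\beta$.
Apply the operator $t_0\pd''-t_1\pd'$ to this identity.
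The operator kills the vector $t_0x+t_1\beta$, so that we obtain
$$
t_0^2\,(\pd''v)|_L+t_0t_1f_1+t_1^2f_2=0
$$
with some $f_1,f_2\in W$.
Write $(\pd''v)|_L=aP+bQ$ with $P\in S_i$ and $Q\in S_j$.
The displayed relation holds separately in $aS_{i+2}$ and in $bS_{j+2}$.
Hence $t_1$ divides both $P$ and $Q$, i.e., $\pd''v\in K$.

It follows that $K$, and with it $B$, does not change as $L$ rotates about $x$.
Thus the spaces $E_L$ of two general lines through $x$ have a two-dimensional subspace in common.
This contradicts Proposition \ref{p:pos}(1).
\end{proof}

We now turn vectors of $E_L$ into forms.
Set $H=x^\perp$ and $\Pi=L^\perp$.
Then $\Pi$ is the hyperplane in $H$ defined by the linear form $\ell=\langle\cdot,\beta\rangle|_H$.
Let $U$ and $U'$ be the images of $E_L$ and $B$ under the conjugate-linear map
$$
y\mapsto\langle F(\cdot),y\rangle|_H .
$$
By Proposition \ref{p:pos}(2), we have $\dim U=s$ and $\dim U'=\tau-1$.
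Consider the spaces of leading coefficients
$$
U_k=\{b|_\Pi:\ \ell^kb\in U\},\qquad U'_k=\{b|_\Pi:\ \ell^kb\in U'\}.
$$
Their dimensions add up to $s$ and to $\tau-1$, respectively.

\begin{lem}
\label{l:lead}
We have $U_0=0$, $U_1=\Ac_\Pi$ and, for all $k\ge 1$,
$$
S_1(\Pi)\,U'_k\subset U_{k-1},\qquad S_k(\Pi)\,U_k\subset V|_\Pi .
$$
In particular, $U'_k=0$ for $k\le 1$.
\end{lem}

\begin{proof}
For $z=t_0x+t_1\beta$, the vector $F(z)$ is mapped to $\bar t_1\ell A(\cdot,z)|_H$.
This proves the statements about $U_0$ and $U_1$.
The last inclusion is Lemma \ref{l:move} applied to $V|_H$.

For fixed $x$, the space $U'$ depends holomorphically on $\ell$.
By Lemma \ref{l:der}, the derivatives of its sections lie in $U$.
As in the proof of Lemma \ref{l:move}, an element $\ell^kb\in U'$ extends to a section $(\ell+\varepsilon\la)^kb_\varepsilon$, whose derivative is congruent to $k\ell^{k-1}\la b$ modulo $\ell^k$.
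Hence $(\la b)|_\Pi\in U_{k-1}$.
\end{proof}

\subsection{Common factors}
We need two lemmas that restrict common factors of our forms.
The first one extends an argument from \cite[Section 2.5]{CGYY}.

\begin{lem}
\label{l:factor}
Let $r\ge 0$.
Suppose that, for a general subspace $\Pi$ of codimension two, there is a form $g$ on $\Pi$ such that $\Ac_\Pi\subset gS_r(\Pi)$.
Then $\dim\Ac_\Pi\le r+1$.
\end{lem}

\begin{proof}
Take a general line $L$ and general points $w,w'\in L^\perp$.
The line $L'$ through $w$ and $w'$ is general, and $L\subset(L')^\perp$.
Apply the assumption to $(L')^\perp$.
We see that the nonzero binary forms $A(\cdot,w)|_L$ and $A(\cdot,w')|_L$ have a common divisor of degree $d-1-r$.
For fixed $w$, the first form has only finitely many divisors up to scaling.
Since $L^\perp$ is irreducible, one of them divides $A(\cdot,w')|_L$ for all $w'$.
Hence $\dim\Ac_L\le r+1$, and it remains to use Lemma \ref{l:A}.
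\end{proof}

If $j_1>j_2$, then the form $a_1$ of Lemma \ref{l:blocks} spans $W_{j_1}$.
In this case, it is unique up to scaling and depends rationally on $L$.
We denote it by $a_L$.

\begin{lem}
\label{l:rigid}
Suppose that $j_1>j_2$ and that the first block has codimension $r\in\{1,2\}$ in $W$.
Then a general plane $P\subset\P^n$ carries no nonzero form $f$ of degree at most $d$ such that $a_L$ divides $f|_L$ for a general line $L\subset P$.
\end{lem}

\begin{proof}
Suppose that a general plane $P$ carries such a form $f_P$.
By continuity, $a_L$ divides $f_P|_L$ for all $L\subset P$ in the open set $\Omega$ of lines where $a_L$ is defined.
We first show that the forms $a_L$ are restrictions of a single form on $\P^n$.

Consider the closure of the set $\{(x,L): L\in\Omega,\ a_L(x)=0\}$ in the variety of incident pairs, and let $\Sigma$ be its irreducible component.
It is a hypersurface that dominates the Grassmannian of lines.
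The triples $(x,L,P)$ with $(x,L)\in\Sigma$ and $L\subset P$ form an irreducible variety $\tilde\Sigma$.
A general point of $\tilde\Sigma$ satisfies $f_P(x)=0$.
Therefore, $\tilde\Sigma$ does not dominate the variety of pairs $(x,P)$ with $x\in P$.
If $\Sigma$ projected onto $\P^n$, then its fiber over every point $x$ would contain a hypersurface in the space of lines through $x$.
This hypersurface would meet every pencil of lines through $x$, and $\tilde\Sigma$ would project onto the variety of pairs $(x,P)$.
Thus $\Sigma$ is the full preimage of a hypersurface in $\P^n$.
Multiplying the equations of these hypersurfaces with the appropriate multiplicities, we obtain a form $g$ such that $g|_L$ is proportional to $a_L$ for general $L$.

Now fix a general plane $P$, write $j=j_1$, and set $T=V|_P+gS_j(P)$.
For a general line $L\subset P$, we have $T|_L=W$.
The type of $W$ is $(j,0)$, $(j,1)$ or $(j,0,0)$.
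In each case, Lemma \ref{l:move} gives $\dim T\le\binom{j+2}{2}+2r-1$.
Hence the subspace
$$
V_0=\{v\in V:\ v|_P\in gS_j(P)\}
$$
has codimension at most $2r-1$ in $V$.
Let $\Lambda_L\subset E_L$ be the annihilator of the first block $gS_j(L)$.
It has dimension $r$ and annihilates $V_0$.
It follows that $\Lambda_L\cap\Lambda_{L'}\ne 0$ for two general lines $L,L'\subset P$.
By Proposition \ref{p:pos}(1), this intersection is spanned by $F(x)$, where $x=L\cap L'$.
However, $F(x)\notin\Lambda_L$ since $g(x)\ne 0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:lines}}
By Proposition \ref{p:two}, it is enough to show that $\tau\le 2$.
Suppose that $\tau\ge 3$, so that $\dim U'\ge 2$.
Let $m\ge 2$ be the largest index with $U'_m\ne 0$.
By Lemma \ref{l:lead},
\begin{equation}
\label{e:count}
2n-1\ge s=\sum_k\dim U_k\ge\dim U'_m+\sum_{k=2}^m\dim S_1(\Pi)U'_k .
\end{equation}
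The space $S_1=S_1(\Pi)$ has dimension $n-1$.
If $b_1$, $b_2$ are linearly independent forms of the same degree on $\Pi$, then $\dim(b_1S_1+b_2S_1)\ge 2n-3\ge n$.
Moreover, the dimension equals $2n-3$ only if $b_1=g\la_1$ and $b_2=g\la_2$ for some linear forms $\la_1$, $\la_2$.

Thus the right-hand side of \eqref{e:count} is at least $1+2(n-1)$ if two of the spaces $U'_k$ are nonzero, and at least $2+(2n-3)$ otherwise.
We conclude that \eqref{e:count} consists of equalities.
In particular, $s=2n-1$ and $\Ac_\Pi=U_1=S_1U'_2$.
Since $\Ac_\Pi\ne 0$, there are two possibilities:
\begin{enumerate}
\item $U'_2$ is spanned by a single form $b$, and $\Ac_\Pi=bS_1$ has dimension $n-1$;
\item $U'_2$ is spanned by $g\la_1$ and $g\la_2$, and $\Ac_\Pi\subset gS_2$ has dimension $2n-3$.
\end{enumerate}
By Lemma \ref{l:factor}, we have $n-1\le 2$ in the first case and $2n-3\le 3$ in the second case.
This proves the theorem for $n\ge 4$.

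Now let $n=3$, so that $s=5$.
In this case, $\Pi$ is itself a general line.
By Lemma \ref{l:lead}, the space $U_k$ lies in $(V|_\Pi)_k$, hence
$$
5=\sum_{k\ge 1}\dim U_k\le\sum_{i=1}^\tau\binom{j_i+1}{2}.
$$
On the other hand, $\sum_i j_i=6-\tau\le 3$.
The only type satisfying both inequalities is $(3,0,0)$.
Therefore, $W_1=a_LS_2$.
A general plane has the form $P=w^\perp$, and the form $A(\cdot,w)|_P$ is nonzero by Proposition \ref{p:pos}(3).
By Lemma \ref{l:A}, its restriction to a general line $L\subset P$ lies in $W_1$, hence is divisible by $a_L$.
This contradicts Lemma \ref{l:rigid}, and Theorem \ref{t:lines} is proved.

\section{Maps of the four-ball}
\label{s:four}
If $n=4$, then the orthogonal complement of a line is a plane.
This allows us to rule out several types with two blocks.

\begin{prop}
\label{p:four}
If $n=4$ and $d>s$, then $s\ge 6$.
\end{prop}

\begin{proof}
Suppose that $s\le 5$.
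By Theorem \ref{t:lines}, we have $\tau=2$, so that the type is $(j_1,j_2)$ with $j_1+j_2\le 4$.
Exactly one of the spaces $U'_m$ is nonzero.
It is spanned by a form $b$ on the general plane $\Pi$.
By Lemma \ref{l:lead}, we have $m\ge 2$ and $bS_m\subset V|_\Pi$.
Hence the restriction of $b$ to a general line in $\Pi$ is a nonzero element of the corresponding space $W_m$, and $j_1\ge m\ge 2$.
If $j_2\le 1$, then this restriction is divisible by $a_1$, which contradicts Lemma \ref{l:rigid}.

It remains to consider the type $(2,2)$.
Here $m=2$, the space $W_2$ has dimension two, and multiplication identifies $W_2\otimes S_1(L)$ with $W_1$.
By Lemma \ref{l:lead}, the space $\Ac_\Pi$ contains the three-dimensional space $bS_1(\Pi)$.
By Lemma \ref{l:factor}, this inclusion is strict.
It now follows from Lemma \ref{l:A} that $\Ac_L=W_1$.

Every form $f=\sum_i c_iA(\cdot,z_i)|_\Pi$, where $z_i\in L$, defines a linear functional $u\mapsto\sum_i\bar c_iu(z_i)$ on $\Ac_L$.
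This functional takes $A(\cdot,w)|_L$ to $\overline{f(w)}$ for all $w\in\Pi$.
Thus it depends only on $f$, and it vanishes only if $f=0$.
In this way, the forms $b\la$ with $\la\in S_1(\Pi)$ yield a three-dimensional space of bilinear forms on $W_2\times S_1(L)$.

We claim that all these bilinear forms are degenerate.
It suffices to consider a general $\la$.
Set $L'=\{\la=0\}\subset\Pi$ and $\Pi'=(L')^\perp$.
Then $\Pi'$ is a general plane, and $L$ is a general line in it.
The functional of $b\la$ annihilates $A(\cdot,w)|_L$ for all $w\in L'$, i.e., it annihilates $\Ac_{\Pi'}|_L$.
Applying the previous discussion to $\Pi'$, we find a form $b'$ on $\Pi'$ such that $b'S_1(\Pi')\subset\Ac_{\Pi'}$ and $b'|_L$ is a nonzero element of $W_2$.
Hence our bilinear form vanishes on $b'|_L\otimes S_1(L)$, as claimed.

We have obtained a three-dimensional linear space of degenerate $2\times 2$ matrices.
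This is impossible, since a smooth quadric surface contains no planes.
\end{proof}

\section{Values of the largest degree}
\label{s:values}
To pass from $s$ to $N$, we use an inequality established in the proof of \cite[Theorem 1.2]{CGYY}.

\begin{lem}
\label{l:excess}
If $d>s$, then $N\ge 1+(n-1)s+\binom{n-2}{2}$.
\end{lem}

\begin{proof}
We have $U'\ne 0$ since $\tau\ge 2$.
By Lemma \ref{l:lead}, there is a nonzero form $b$ on $\Pi=L^\perp$ such that $bS_2(\Pi)\subset V|_\Pi$.
Choose general homogeneous coordinates $y_0,\dots,y_{n-2}$ on $\Pi$, and consider the $n-2$ coordinate lines through $[1:0:\dots:0]$.
By Proposition \ref{p:pos}(1), the restriction of $V|_\Pi$ to their union has dimension $1+(n-2)s$.
The kernel of this restriction contains the forms $by_iy_j$ with $1\le i<j\le n-2$.
Hence $\dim E_\Pi\ge 1+(n-2)s+\binom{n-2}{2}$.
The spaces $E_L$ and $E_\Pi$ are orthogonal, so that the sum of their dimensions is at most $N+1$.
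\end{proof}

The following theorem contains the Main Theorem.

\begin{thm}
\label{t:values}
Let $n\ge 3$ and $n\le N\le 2n(n-1)+\binom{n-2}{2}$.
Then $\delta_n(N)\le D_n(N)\le\delta_n(N)+1$.
Moreover,
\begin{enumerate}
\item $D_3(11)=D_3(12)=6$;
\item $D_4(23)=D_4(24)=8$;
\item $D_4(N)=\delta_4(N)$ for $N\le 19$, $N=22$ and $N=25$;
\item $D_5(N)=\delta_5(N)$ if $N$ is not divisible by $4$;
\item $D_n(N)=\delta_n(N)$ if $n\ge 6$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with the upper bounds.
If $d=s$, then $d\le\delta_n(N)$ by Proposition \ref{p:pos}(1).
Suppose that $d>s$.
Then $s\le 2n-1$ by Lemma \ref{l:excess} and our assumption on $N$.
By Theorem \ref{t:lines} and Lemma \ref{l:excess},
\begin{equation}
\label{e:final}
d=s+1\le 1+\left\lfloor\frac{N-1-\binom{n-2}{2}}{n-1}\right\rfloor .
\end{equation}
The right-hand side never exceeds $\delta_n(N)+1$.
It is at most $\delta_n(N)$ for $n\ge 6$, since then $\binom{n-2}{2}\ge n-1$.
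It equals $\lfloor N/4\rfloor$ for $n=5$, and $\lfloor(N+1)/3\rfloor$ for $n=4$.
In the latter case, we also have $N\ge 20$ by Proposition \ref{p:four} and Lemma \ref{l:excess}.
This proves all the upper bounds.

The lower bound $\delta_n(N)$ is given by the Whitney map
$$
(z',z_n)\mapsto(z',\,z'z_n,\,\dots,\,z'z_n^{d-1},\,z_n^d),\qquad z'\in\C^{n-1},
$$
which has degree $d$ and $(n-1)d+1$ components.
Zero components can be added to any proper map.

The lower bounds in (1) and (2) are given by the maps of Grundmeier \cite{Gr}, whose construction we recall.
For $z,p\in\C^n$, let $T(z,p)$ be the orthogonal projection of $z\otimes z\otimes p$ to the space of symmetric tensors.
If $\|z\|=1$, then $3\|T(z,p)\|^2=\|p\|^2+2|\sum_i p_i\bar z_i|^2$.
By the Lagrange identity,
$$
\|T(z,p)\|^2+\frac23\sum_{i<j}|z_ip_j-z_jp_i|^2=\|p\|^2 .
$$
The coordinates of $T(z,p)$ in the standard orthonormal basis include $z_1^2p_1,\dots,z_n^2p_n$.
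Set $p_1=1$ and $p_{i+1}=z_i^2p_i$ for $i<n$.
Then $n-1$ squares on the left cancel the terms $|p_2|^2,\dots,|p_n|^2$ on the right.
The remaining squares add up to $1$ on the unit sphere.
They define a proper polynomial map of degree $2n$ with $\binom{n+2}{3}+\binom{n-1}{2}$ components.
This number is $11$ for $n=3$ and $23$ for $n=4$.
\end{proof}

The proof also shows what remains to be done in the four undecided cases mentioned in the Introduction.
A counterexample to D'Angelo's bound with $n=3$ and $N\in\{9,10\}$ would have degree $5$ and take a general line to a curve spanning $\P^4$.
A counterexample with $n=4$ and $N\in\{20,21\}$ would have degree $7$ and take a general line to a curve spanning $\P^6$.
We do not know whether such maps exist.

\end{document}
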